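\documentclass[]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[numbers]{natbib}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}

\title{Dynamical Derivation of the Relativistic Boltzmann Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The relativistic Boltzmann distribution is derived from the collisions of a finite gas, without an entropy principle. The gas consists of $N$ particles of mass $m\geq0$ which scatter at random with a constant cross section, conserving four-momentum. It is shown that the spectral gap of this process lies between two absolute constants times $\gamma^{-2}\sqrt{1-Nm/M}$, where $M$ is the invariant mass of the gas and $\gamma$ its Lorentz factor. This proves the relativistic form of Kac's conjecture for hard spheres, uniformly from the Newtonian to the massless regime and in every frame. The conserved four-momentum is shown to select a unique inverse four-temperature, and from every initial state any $k$ particles approach a law within $Ck/N$ of the corresponding Boltzmann distribution.
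\end{abstract}

\section{Introduction}
The equilibrium law of a relativistic gas was written down by \citet{Juttner}, and its justification has been debated for much of the century since (see the review by \citet{Review}). Its covariant form, in which the inverse temperature is a four-vector \cite{Kampen,Israel}, was obtained by \citet{Taskov} by extremizing the entropy with one Lagrange multiplier for each component of the four-momentum. A derivation of this kind takes the system to be very large and already in equilibrium. It cannot tell us whether a finite gas reaches the distribution, how quickly, or how closely.

For Newtonian gases these questions were taken up by Kac \cite{Kac56,Kac59}, who modelled the collisions by a Markov process and conjectured that its spectral gap stays positive as the number of particles grows. This was proved for his one-dimensional model in \cite{Janvresse,CCL03}, and for hard spheres in three dimensions by \citet{CCL20}. The last proof uses the fact that the surfaces of fixed energy and momentum are spheres, all related by scaling, which fails in relativity. On the relativistic side there are simulations \cite{Cubero,Peano} and a theory of the limiting Boltzmann equation \cite{Dudynski,Strain}. The closest rigorous work on the finite gas known to us is that of \citet{Mustafa}. They identify the limiting marginals and prove propagation of chaos for one-dimensional momenta with only the energy conserved, and treat momentum conservation formally. We know of no bound on the relaxation rate of the relativistic gas which is uniform in the number of particles.

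This article determines that rate up to absolute constants, for every number of particles, mass, energy and frame. We first construct the four-temperature and compare the equilibrium of the finite gas with the Boltzmann distribution. We then show that resampling blocks of a fixed size equilibrates the gas, and that physical collisions can imitate such a resampling provided the velocities in the gas are not bunched together. Finally, we show that bunched velocities do not persist.

The speed of light and Boltzmann's constant are set to $1$, and the signature is $(+,-,-,-)$. The letters $c,C$ denote positive absolute constants, any dependence being shown by a subscript. By ``large $N$'' we mean larger than an absolute constant.

\section{Relativistic Collision Process}
Consider $N\geq2$ particles of mass $m\geq0$ in a container with four-velocity $u$. Their four-momenta $p_i\neq0$ lie on the future mass shell, which carries the invariant measure $\lambda(dp)=d^3p/p^0$. Write $E(p)=u\cdot p$ for the energy in the frame of the container, and $E_i=E(p_i)$. The total four-momentum $P$ is fixed, with $M=\sqrt{P\cdot P}>Nm$, and we put
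\begin{equation}
\gamma=\frac{E(P)}{M},\qquad \tau=1-\frac{Nm}{M}\in(0,1].
\end{equation}
The Newtonian regime is $\tau\to0$, and the massless gas has $\tau=1$. We need two probability measures,
\begin{equation}
\sigma_{N,P}\propto\delta^4\Big(P-\sum_ip_i\Big)\prod_i\lambda(dp_i),\qquad
\pi_{N,P}\propto\Big(\prod_iE_i\Big)\sigma_{N,P}.
\end{equation}
Since $E\lambda=d^3p$ in the frame of the container, $\pi$ is the microcanonical ensemble. Unmarked averages $\av{\cdot}$, variances and covariances refer to $\pi$. A subscript $S\subset\{1,\dots,N\}$ means that the momenta outside $S$ are held fixed. The momenta in $S$ then have a law of the same form $\pi_{|S|,P'}$, where $P'$ is their total.

Two particles collide at a rate proportional to their M\o ller velocity,
\begin{equation}
r_{ij}=\frac{F_{ij}}{E_iE_j},\qquad F_{ij}=F(p_i,p_j),\qquad F(p,q)=\sqrt{(p\cdot q)^2-m^4}.
\end{equation}
If $v,v'$ are the three-velocities of $p,q$ in any frame, then expanding the squares gives
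\begin{equation}\label{moller}
\frac{F(p,q)}{p^0q^0}=\sqrt{|v-v'|^2-|v\times v'|^2}=\frac12|V-V'|\,|V-\bar V'|,
\end{equation}
where $V=(v,\sqrt{1-|v|^2})$ is a Euclidean unit vector and the bar reverses its last component. In particular $r_{ij}\leq2$.

The scattering is isotropic. With $s=(p+q)^2$ and $\kappa=\sqrt{s/4-m^2}$, the outgoing momenta in the rest frame of the pair are $p',q'=(\sqrt s/2,\pm\kappa\omega)$, where $\omega$ is uniform on the unit sphere. Both $p+q$ and $F=\kappa\sqrt s$ are conserved, and
\begin{equation}\label{split}
E(p'),\,E(q')=\tfrac12E(p+q)(1\pm a\zeta),
\end{equation}
where $0\leq a\leq1$ and $\zeta$, the cosine of the angle between $\omega$ and a fixed axis, is uniform on $[-1,1]$. Let $Q_{ij}$ be the average over such a collision of particles $i$ and $j$. In units where the density times the cross section is $1$, the process has the generator
\begin{equation}
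Lf=\frac1N\sum_{i<j}r_{ij}(Q_{ij}f-f).
\end{equation}

Two-body phase space is uniform in $\omega$, with total volume
\begin{equation}\label{rho2}
\rho_2=2\pi\sqrt{1-4m^2/s},
\end{equation}
so $Q_{ij}$ is the conditional expectation under $\sigma$ given the other momenta. The density of $r_{ij}\pi$ with respect to $\sigma$ is unchanged by the collision, and therefore $L$ is self-adjoint in $L^2(\pi)$. Its Dirichlet form and spectral gap are
\begin{equation}
\cD(f)=-\av{fLf}=\frac1N\sum_{i<j}\cD_{ij}(f),\qquad \Delta=\inf_f\frac{\cD(f)}{\Var f}.
\end{equation}
Here $\cD_{ij}(f)=\frac12\av{r_{ij}(f'-f)^2}$, where $f'$ is the value after the collision and the average includes $\omega$. No symmetry of $f$ is assumed, and it suffices to consider bounded $f$.

Our main result is that for all $N\geq2$, $m\geq0$, $P$ and $u$,
\begin{equation}\label{main}
\boxed{\;c\,\frac{\sqrt\tau}{\gamma^2}\leq\Delta\leq C\,\frac{\sqrt\tau}{\gamma^2}\;}
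\end{equation}
The lower bound carries over to any larger differential cross section depending on $s$ and the scattering angle, since this only increases $\cD$.

To say what the gas relaxes to, define the Boltzmann distribution
\begin{equation}
\mu_\beta(dp)=\frac{1}{Z(\beta)}e^{-\beta\cdot p}E(p)\lambda(dp).
\end{equation}
We will show that exactly one $\beta$ gives it the mean $P/N$. For this $\beta$ the law $\pi^{(k)}$ of any $k$ particles obeys, in total variation,
\begin{equation}\label{equiv}
\|\pi^{(k)}-\mu_\beta^{\otimes k}\|\leq C\frac kN.
\end{equation}
If the gas starts with density $f_0\in L^2(\pi)$, its distance from $\pi$ at time $t$ is at most $\frac12(\Var f_0)^{1/2}e^{-\Delta t}$. By (\ref{main}) and (\ref{equiv}), the law $\pi_t^{(k)}$ of any $k$ particles at time $t$ then satisfies
\begin{equation}\label{total}
\|\pi_t^{(k)}-\mu_\beta^{\otimes k}\|\leq C\frac kN+\frac12(\Var f_0)^{1/2}\exp\Big(-c\,\frac{\sqrt\tau}{\gamma^2}\,t\Big).
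\end{equation}
We will also see that the law of the gas converges to $\pi$ from every initial state, with or without a density.

\section{Four-Temperature}
Let us begin with the existence of $\beta$. The partition function $Z(\beta)$ is finite on the open forward cone. It is infinite elsewhere, because $\beta\cdot p$ is then bounded above on a half-infinite cylinder in momentum space. The $\mu_\beta$ thus form a full exponential family with an open parameter set, whose support lies in no hyperplane. For such a family the mean is a bijection onto the interior of the closed convex hull of the support \cite[Theorem 9.2]{Barndorff}, and $P/N$ lies in this interior because $M>Nm$.

The equation fixing $\beta$ is covariant in $P$ and $u$, so by uniqueness $\beta$ is a four-vector. Differentiating under the integral gives $(\partial_\mu\partial^\mu-m^2)Z=0$, the partition function equation of \cite{Taskov}. The sign functions used there to make $Z$ converge are not needed on the forward cone.

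To treat all masses at once, choose a frame and an energy unit $\theta>0$, and set
\begin{equation}\label{scaled}
\alpha=\frac{\theta}{\theta+m},\quad h=\frac{p^0-m}{\theta},\quad x=\frac{\mathbf p}{\sqrt{\theta(\theta+m)}},\quad \varepsilon=\frac{p^0}{\theta+m}=1-\alpha+\alpha h.
\end{equation}
The velocity is $\sqrt\alpha\,x/\varepsilon$ and the mass shell is $|x|^2=h(\alpha h+2-2\alpha)$. The measure $\lambda$ is proportional to $|x|\,dh\,d\omega$, where $\omega=x/|x|$. Whatever the value of $\alpha$,
\begin{equation}\label{crude}
\min(h,1)\leq\varepsilon\leq\max(h,1),\qquad h\min(h,2)\leq|x|^2\leq h\max(h,2).
\end{equation}

In this section and the next we use the rest frame of $\beta$, with $\theta=(\beta\cdot\beta)^{-1/2}$. Then $\mu=\mu_\beta$ is proportional to $e^{-h}\hat E|x|\,dh\,d\omega$. The factor $\hat E$ is a constant multiple of $E$, lies between $0$ and $2\varepsilon$, and has angular average $\varepsilon$. By (\ref{crude}) the normalization lies between absolute constants, and each moment of $(h,x)$ is bounded by an absolute constant.

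Let $X\in\mathbb R^4$ be $(h,x)$ minus its mean under $\mu$. Denote its covariance by $\Sigma$, its characteristic function by $\phi$, and the density of a sum of $n\geq2$ independent copies by $g_n$. By (\ref{rho2}), the convolution of $|x|\,dh\,d\omega$ with itself has density $2\pi\sqrt{(1-4m^2/s)/\alpha}$. Since
\begin{equation}
1-\frac{4m^2}{s}\leq2\Big(1-\frac{2m}{p^0+q^0}\Big)=\frac{2\alpha(h+h')}{2-2\alpha+\alpha(h+h')},
\end{equation}
this density is at most $C\sqrt{1+h+h'}$. Restoring the weights $e^{-h}\hat E$ gives $g_2\leq C$.

This bound has three consequences. Firstly, $\int|\phi|^4\leq C$ by Plancherel's theorem. Secondly, half of the mass of $g_2$ lies in a ball of absolute radius, and a thin slab can hold little of it, so $c\leq\Sigma\leq C$. Thirdly, for $|\eta|\geq\eta_0$, the part of that ball where $\eta\cdot z$ is within $\delta$ of a given translate of $2\pi\mathbb Z$ has volume at most $C_{\eta_0}\delta$. Hence $|\phi(\eta)|\leq1-c_{\eta_0}$ there. Expanding $\log\phi$ to third order, we can therefore fix an absolute $\eta_0$ such that for $n\geq4$
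\begin{equation}\label{fourier}
\begin{split}
&\big|\phi(\eta)^n-e^{-n\eta\cdot\Sigma\eta/2}\big|\leq Cn|\eta|^3e^{-cn|\eta|^2}\qquad(|\eta|\leq\eta_0),\\
&\int_{|\eta|>\eta_0}|\phi(\eta)|^nd\eta\leq Ce^{-cn}.
\end{split}
\end{equation}
By Fourier inversion, $g_n$ differs from the Gaussian density with covariance $n\Sigma$ by at most $Cn^{-5/2}$.

Now $\pi$ is $\mu^{\otimes N}$ conditioned on $\sum X_i=0$, so for $N-k\geq4$
\begin{equation}\label{marginal}
\frac{d\pi^{(k)}}{d\mu^{\otimes k}}=\frac{g_{N-k}(-X_1-\dots-X_k)}{g_N(0)}.
\end{equation}
For large $N$ we obtain $g_N(0)\geq cN^{-2}$, together with
\begin{equation}\label{compare}
\pi^{(1)}\leq C\mu,\qquad \pi^{(2)}\leq C\mu^{\otimes2},\qquad \pi^{(1)}\geq c\mu\ \text{ on }\{h\leq\sqrt N\}.
\end{equation}

Let us now prove (\ref{equiv}). It is an estimate of the type introduced by \citet{DF}, and only its uniformity needs attention here. We may suppose that $N$ is large and $n=N-k\geq N/2$, as it is otherwise trivial. By (\ref{fourier}), the contribution of $|\eta|\leq\eta_0$ to $g_n$ has second derivatives bounded by $Cn^{-3}$. Its gradient at the origin obeys the same bound, since the Gaussian term is even. The remaining contribution is exponentially small, and so
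\begin{equation}
|g_n(z)-g_n(0)|\leq Cn^{-3}(1+|z|^2).
\end{equation}
Put $z=-X_1-\dots-X_k$ and average over $\mu^{\otimes k}$. The right side averages to at most $Ckn^{-3}$, while $g_n(z)$ averages to $g_N(0)$. The average of $|g_n(z)-g_N(0)|$ is thus at most $Ckn^{-3}$, and (\ref{equiv}) follows from (\ref{marginal}).

We record one more fact. Let $\ell=\ell_0+\eta\cdot X$ be an affine function of $p$ which is nonnegative on the shell. Then $\av{\ell^2}_\mu\geq c(\ell_0^2+|\eta|^2)$, and so $\av{\ell^4}_\mu\leq C\av{\ell^2}_\mu^2$. H\"older's inequality gives $\av{\ell^2}_\mu^{1/2}\leq C\av{\ell}_\mu$, whence $\ell\leq C\av{\ell}_\mu(1+h)$ pointwise. Integrating, and using $\av{\hat E}_\mu\leq C$ for the second inequality, we get
\begin{equation}\label{affine}
\av{\ell^6}_\mu\leq C\av{\ell}_\mu^6,\qquad \av{\ell/E}_\mu\leq C\frac{\av{\ell}_\mu}{\av{E}_\mu}.
\end{equation}

\section{Resampling Blocks of Particles}
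We next show that there is an absolute $n_0\geq2$ such that, for all $N\geq n_0$,
\begin{equation}\label{block}
\Var f\leq N\binom{N}{n_0}^{-1}\sum_{|S|=n_0}\av{\Var_Sf}.
\end{equation}
We use the induction of \citet{CCL03}, with a local limit theorem as input in the manner of \citet{Caputo}. What is needed is that for large $N$ and any one-particle function $f$,
\begin{equation}\label{cov}
\Cov\big(f(p_1),f(p_2)\big)\leq CN^{-3/2}\Var f(p_1).
\end{equation}

Take $f$ of mean zero and norm one in $L^2(\pi^{(1)})$, and split it as $f_1+f_2$, where $f_1$ is its restriction to $\{h\leq\sqrt N\}$. By (\ref{compare}), $\tilde f=f_1-\av{f_1}_\mu$ has norm at most $C$ in $L^2(\mu)$. Its transform $\hat f(\eta)=\av{\tilde fe^{i\eta\cdot X}}_\mu$ is thus bounded, and equals $i\eta\cdot a+O(|\eta|^2)$ for a real vector $a$ with $|a|\leq C$. By (\ref{marginal}),
\begin{equation}
\Cov\big(f_1(p_1),f_1(p_2)\big)\leq\av{\tilde f(p_1)\tilde f(p_2)}=\frac{1}{(2\pi)^4g_N(0)}\int\phi^{N-2}\hat f^{\,2}\,d\eta.
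\end{equation}
For $|\eta|\leq\eta_0$, the integrand is the nonpositive term $-(\eta\cdot a)^2e^{-(N-2)\eta\cdot\Sigma\eta/2}$ plus an error of at most $C(|\eta|^3+N|\eta|^5)e^{-cN|\eta|^2}$. By (\ref{fourier}) the integral is then at most $CN^{-7/2}$, and the covariance is at most $CN^{-3/2}$.

To handle $f_2$, fix $p_2$. The other particles have the law $\pi_{N-1,P-p_2}$, whose marginal is at most $C\mu_{\beta'}$, where $\mu_{\beta'}$ has mean $(P-p_2)/(N-1)$. Our original $h$ is a nonnegative affine function of $p$, with mean at most $\frac{N}{N-1}\av{h}_\mu\leq C$ under $\mu_{\beta'}$. Applying (\ref{affine}) to $\mu_{\beta'}$ and using Markov's inequality, we find that $h(p_1)>\sqrt N$ has conditional probability at most $CN^{-3}$, whatever $p_2$ is. The Cauchy--Schwarz inequality now gives $|\Cov(f_2(p_1),g(p_2))|\leq CN^{-3/2}\|g\|$ for any $g\in L^2(\pi^{(1)})$. Taking $g=f+f_1$ accounts for all the remaining terms of (\ref{cov}).

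Let $K$ be the symmetric operator on mean zero one-particle functions whose quadratic form is the left side of (\ref{cov}). Since $\Var\sum_kf(p_k)\geq0$, we have $K\geq-1/(N-1)$. For mean zero functions $f_1,\dots,f_N$ with sum $G$, the bound $\|G\|^2\leq N\sum\|f_k\|^2$ then yields
\begin{equation}
\begin{split}
\Var\sum_kf_k(p_k)&=\sum_k\|f_k\|^2+(G,KG)-\sum_k(f_k,Kf_k)\\
&\leq(1+CN^{-1/2})\sum_k\|f_k\|^2.
\end{split}
\end{equation}
The adjoint of the map $(f_k)\mapsto\sum f_k(p_k)$ sends a mean zero function $f$ of all the momenta to its conditional expectations $\av{f\,|\,p_k}$. It follows that $\sum_k\Var\av{f\,|\,p_k}\leq(1+CN^{-1/2})\Var f$, and so
\begin{equation}
\frac1N\sum_k\av{\Var(f\,|\,p_k)}\geq\frac{N-1}{N}\big(1-CN^{-3/2}\big)\Var f.
\end{equation}
This holds for every total four-momentum, so it may be applied again to the remaining particles until $n_0$ are left. The average of $\av{\Var_Sf}$ over $|S|=n_0$ is then at least $\frac{n_0}{N}\prod_{j>n_0}(1-Cj^{-3/2})\Var f$. Choosing $n_0$ so that the product exceeds $1/2$ gives (\ref{block}).

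\section{Gases of a Few Particles}
Now consider a gas of a fixed number $n\geq2$ of particles, and let $\nu=\sum_{i<j}r_{ij}$. We will prove that for all $m$, $P$ and $u$,
\begin{equation}\label{few}
\inf_{a\in\mathbb R}\av{\nu(f-a)^2}\leq C_n\sum_{i<j}\cD_{ij}(f).
\end{equation}
The weight $\nu$ is essential, since the ordinary gap vanishes as $\gamma\to\infty$, and a block containing one fast particle has a large $\gamma$ even in a gas at rest. Inequality (\ref{few}) is the spectral gap of the jump chain $J$, which picks a pair with probability $r_{ij}/\nu$ and collides it. We will show that the laws of two copies of $J$, started anywhere, overlap after a bounded number of steps.

Three kinematic facts are needed. The first is
\begin{equation}\label{triangle}
r_{12}\leq4\max(r_{13},r_{23}).
\end{equation}
To see this, use (\ref{moller}) in the frame of the container and suppose that $|V_2-V_3|\leq|V_1-V_3|$. Then $|V_1-V_2|\leq2|V_1-V_3|$. Also $|V_1-\bar V_2|\leq|V_1-\bar V_3|+|V_1-V_3|\leq2|V_1-\bar V_3|$, and multiplying the two bounds gives (\ref{triangle}).

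Secondly, the nonnegative numbers $p_i\cdot p_j-m^2$, $i<j$, have the fixed sum $A=(M^2-n^2m^2)/2$. With $\Phi=\sqrt{A(A+2m^2)}$, every state therefore obeys
\begin{equation}\label{Phi}
\Phi/n^2\leq\max_{i<j}F_{ij}\leq\Phi.
\end{equation}
In particular $\nu>0$ everywhere.

Thirdly, let a pair with $F_{ij}>0$ collide, let $k$ be any other particle, and let $0<\epsilon\leq1/2$. Then each of the inequalities
\begin{equation}\label{ball}
E(p_i')\geq\epsilon(E_i+E_j),\qquad F(p_i',p_k)\geq\frac\epsilon2\,\frac{E_k}{E_i+E_j}\,F_{ij}
\end{equation}
fails with probability at most $\epsilon$, and likewise for $p_j'$. The first follows from (\ref{split}). For the second, work in the rest frame of the pair. There $p_i'$ has speed $v=2\kappa/\sqrt s$, $p_k$ has some speed $w$, and the cosine $\zeta$ of the angle between them is uniform. By (\ref{moller}), $F(p_i',p_k)\geq\frac12\sqrt s\,p_k^0|w-v\zeta|$, which is at least $\epsilon\kappa p_k^0$ except with probability $\epsilon$. It remains to use $F_{ij}=\kappa\sqrt s$, $E_k\leq2u^0p_k^0$ and $E_i+E_j=u^0\sqrt s$.

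By (\ref{ball}), the set $\Omega^\circ$ of states with all $F_{ij}>0$ is almost surely preserved by collisions. Let us first ignore the rates, and show the following. For each $n$ and $\epsilon>0$ there is a finite sequence $\mathsf w$ of pairs, depending only on $n$ and $\epsilon$, such that colliding these pairs in order gives
\begin{equation}\label{word}
\|Q_{\mathsf w}(\vec p,\cdot)-\sigma_{n,P}\|\leq\epsilon\qquad\text{for every state }\vec p\in\Omega^\circ.
\end{equation}
For $n=2$ one collision suffices. Assuming the claim for $n-1$, we can approximate as closely as we like the step which keeps $p_k$ and redraws the rest from $\sigma_{n-1,P-p_k}$. Alternate this step between $k=1$ and $k=2$. The momentum being kept is then a Markov chain, whose kernel $K(p,dq)$ is the law of $p_2$ given $p_1=p$ under $\sigma$. It is enough to show that two copies of this chain overlap by $c_n$ after $C_n$ steps. The kept momentum then converges uniformly to the marginal of $\sigma$, and one more step gives (\ref{word}).

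Work in the rest frame of $P$, and write $T=M-nm$ and $t_p=p^0-m$. Call the invariant mass of $j$ particles, less $jm$, their excess. Let $\bar p$ be the spatial reflection of $p$. Invariant mass is superadditive, and $P-p$ is $\bar p$ plus a vector at rest. So if $2t_p\leq T$, the excess left after removing $p$ lies between $T-2t_p$ and $T$. In the same way, for $n\geq4$, the excess left after removing $p$ and $q$ is at least $T-2t_p-2t_q$ whenever this is positive.

Suppose first that $n\geq4$. Let $\rho_j(T)$ be the volume of $j$-body phase space at excess $T$, and put
\begin{equation}
\Lambda(T)=\lambda\{t_q\leq T\}=4\pi\int_0^T\sqrt{t(t+2m)}\,dt.
\end{equation}
Both $\Lambda$ and $\rho_2(T)=2\pi\sqrt{T(T+4m)}/(T+2m)$ are nondecreasing, and lose at most a factor $4$ when $T$ is halved. We have $\rho_j=\int\rho_{j-1}\,d\lambda$, with $\rho_{j-1}$ evaluated at the remaining excess. Integrating over $t_q\leq T$ for an upper bound and over $t_q\leq T/4$ for a lower bound, we find by induction that
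\begin{equation}
c_j\,\rho_2(T)\Lambda(T)^{j-2}\leq\rho_j(T)\leq C_j\,\rho_2(T)\Lambda(T)^{j-2}.
\end{equation}
The kernel is $K(p,dq)=\rho_{n-2}\,\lambda(dq)/\rho_{n-1}$, with the excesses of $P-p-q$ and $P-p$ as arguments. When $t_p\leq T/3$ and $t_q\leq T/12$ the first excess is at least $T/6$, so $K(p,dq)\geq c_n\lambda(dq)/\Lambda(T)$. The right side is independent of $p$ and has mass at least $c_n$ on $\{t_q\leq T/12\}$. Moreover, from any $p$, one of the $n-1\geq3$ redrawn particles has $t\leq T/3$. By symmetry the chain enters this set with probability at least $1/(n-1)$, and so two steps give the overlap.

For $n=3$ the kernel has no density, but it is explicit. With $s=(P-p)^2$,
\begin{equation}
t_q-\frac T3=-\frac12\Big(t_p-\frac T3\Big)+l\zeta,\qquad l=\frac{|\mathbf p|}{2}\sqrt{1-\frac{4m^2}{s}}\leq\frac T2,
\end{equation}
where $\zeta$ is uniform on $[-1,1]$, and the azimuth of $\mathbf q$ about $\mathbf p$ is uniform and independent of $\zeta$. Let $I=\{|t-T/3|\leq\epsilon_0T\}$ for a small absolute $\epsilon_0\leq1/24$. By keeping $|\zeta|\leq\epsilon_0/2$, the chain reaches $I$ in a fixed number of steps with probability at least $c$. If $t_p\in I$, then both $t_p$ and the remaining excess $T'$ are at least $T/4$. From $|\mathbf p|^2=t_p(t_p+2m)$ and $1-4m^2/s\geq T'/(T'+2m)$ we get $l\geq T/8$, so $t_q$ has density at least $1/T$ on all of $I$.

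When $t_p,t_q\in I$, the lengths of the three spatial momenta have ratios $1+O(\epsilon_0)$, whatever $m$ is. The angle between $\mathbf p$ and $\mathbf q$ is thus $2\pi/3+O(\epsilon_0)$. Given the energies, two such steps with angles $\vartheta_1,\vartheta_2$ turn the direction through an angle with cosine
\begin{equation}
\cos\vartheta_1\cos\vartheta_2+\sin\vartheta_1\sin\vartheta_2\cos\varphi,
\end{equation}
where $\varphi$ is uniform. For small $\epsilon_0$ this cosine has density at least $1/\pi$ on $[-0.4,0.9]$. By axial symmetry, the final direction has a density bounded below on a band covering $65\%$ of the sphere. Any two such bands share at least $30\%$ of it, which gives the overlap and completes the proof of (\ref{word}).

We now restore the rates. Start $J$ anywhere. By (\ref{triangle}), the pairs whose rate is at least a quarter of the largest form a connected graph on the particles. Mark a particle with $E_i\geq E(P)/n$. Some edge of the graph joins a marked particle to an unmarked one, and $J$ picks it with probability at least $c_n$. By (\ref{ball}), with probability at least $1/2$ both particles leave with at least a quarter of their total energy, and we then mark both. After $n-1$ such steps, with probability at least $c_n$, all $E_k\geq c_nE(P)$.

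Suppose then that
\begin{equation}\label{bulk}
E_k\geq\delta E(P)\ \text{ for all }k,\qquad F_{ij}\geq\delta\Phi\ \text{ for a given pair }i,j.
\end{equation}
By (\ref{Phi}), $J$ picks this pair with probability at least $\delta^3/n^2$. By (\ref{ball}), except with probability $2n\epsilon$, the collision leaves (\ref{bulk}) valid with $\epsilon\delta^2/2$ in place of $\delta$, now for every pair containing $i$ or $j$. The $F$ of every other pair is unchanged. Take $\epsilon=1/(4n)$, collide the pair with the largest $F$, and then collide each remaining particle in turn with a member of that pair. After these further $n-1$ steps, with probability at least $c_n$, (\ref{bulk}) holds for all pairs with some $\delta=\delta_n$.

From such a state, follow the sequence $\mathsf w$ of (\ref{word}) with accuracy $1/8$, and let $l_n$ be its length. Apply the previous paragraph at each step with $\epsilon=1/(16nl_n)$. Outside a set of paths of $Q_{\mathsf w}$-probability $1/8$, each prescribed pair is picked by $J$ with probability at least $c_n$. Hence $J^{l_n}(\vec p,\cdot)$ dominates $c_n$ times a measure which lies below $\sigma$ and has mass at least $3/4$. Two such measures share a mass of at least $1/2$. With $l=l_n+2n-2$, we conclude that
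\begin{equation}\label{doeblin}
\|J^l(\vec p,\cdot)-J^l(\vec q,\cdot)\|\leq1-c_n\qquad\text{for all states }\vec p,\vec q.
\end{equation}

The chain $J$ is reversible for $\nu\pi/\av{\nu}$, with Dirichlet form $\sum\cD_{ij}/\av{\nu}$. By (\ref{doeblin}), $J^l$ contracts the oscillation of bounded functions by the factor $1-c_n$. The spectral theorem then bounds the norm of $J$ on mean zero functions by $(1-c_n)^{1/l}$, which proves (\ref{few}).

Note also that, for a given gas, the total jump rate lies between two positive constants. The transition kernel of the process at time $1$ therefore dominates a positive multiple of $J^l$. By (\ref{doeblin}), the law of the gas converges to $\pi$ in total variation from every initial state, as claimed after (\ref{total}).

\section{The Spectral Gap}
We can now prove (\ref{main}). In this section we use the variables (\ref{scaled}) in the rest frame of $P$, with $\theta=M/N-m$, so that
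\begin{equation}
\alpha=\tau,\qquad \sum_ih_i=N,\qquad \sum_ix_i=0.
\end{equation}

For bounded $N$, the lower bound is immediate from (\ref{few}). Indeed $A$ lies between $\tau M^2/2$ and $\tau M^2$, and $A+2m^2$ lies between $2M^2/N^2$ and $M^2/2$. Hence
\begin{equation}\label{Phisize}
\sqrt\tau M^2/N\leq\Phi\leq\sqrt\tau M^2,
\end{equation}
and (\ref{Phi}) gives $\nu\geq c_N\sqrt\tau/\gamma^2$ everywhere. We may thus take $N$ large.

Let $\xi=x/\varepsilon$ be the velocity divided by $\sqrt\tau$. Call a particle cool if $h\leq2$. At least half of the particles are cool, and they have $|x|\leq2$ and $|\xi|\leq2$. For $H\geq2$, to be fixed below, and $w\in\mathbb R^3$, define
\begin{equation}
\psi(w,p)=\mathbf 1_{\{h\leq H\}}\min(1,|w-\xi|)^2,\qquad \Psi(w)=\frac1N\sum_k\psi(w,p_k).
\end{equation}
Thus $\Psi(w)$ is small when the velocities are bunched at $w$. It is $2$-Lipschitz in $w$, and is at least $1/2$ for $|w|\geq3$.

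We claim that
\begin{equation}\label{ratebound}
r_{ik}\geq c_H\frac{\sqrt\tau}{\gamma^2}\,\psi(\xi_i,p_k).
\end{equation}
Since $E(p)\leq2\gamma p^0$, it is enough to bound (\ref{moller}), which is at least
\begin{equation}
\tfrac12|v_i-v_k|\max\Big(|v_i-v_k|,\sqrt{1-|v_k|^2}\Big).
\end{equation}
For $\tau\geq1/2$ use the first entry of the maximum. For $\tau<1/2$ and $h_k\leq H$, the second entry is $(1-\tau)/\varepsilon_k\geq1/(2H)$. This proves (\ref{ratebound}).

The next step is to use one outside particle to equilibrate a block, an idea akin to the intermediate collisions of \citet{Baranger}. For a block $S$ of $n$ particles put
\begin{equation}
\begin{gathered}
\Xi_S=\frac{\sum_{i\in S}x_i}{\sum_{i\in S}\varepsilon_i},\qquad a_S=\frac1N\sum_{k\notin S}\psi(\Xi_S,p_k),\\
\cB_n(f)=N\binom Nn^{-1}\sum_{|S|=n}\av{a_S\Var_Sf}.
\end{gathered}
\end{equation}
We have $\Psi(\Xi_S)-n/N\leq a_S\leq1$. Neither $a_S$ nor its individual terms change when $S$ is resampled, since $\Xi_S$ depends only on the total four-momentum of the block.

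Because $\Xi_S$ is a convex combination of the $\xi_i$, some $i\in S$ has $\psi(\xi_i,p_k)\geq\psi(\Xi_S,p_k)$. By (\ref{ratebound}), the sum $\nu$ of the rates within $S\cup\{k\}$ is then at least $c_H\sqrt\tau\gamma^{-2}\psi(\Xi_S,p_k)$. Now fix the momenta outside $S\cup\{k\}$, use $\Var_Sf\leq\av{(f-a)^2}_S$, and apply (\ref{few}) to these $n+1$ particles. Averaging over the fixed momenta gives
\begin{equation}
\frac{\sqrt\tau}{\gamma^2}\av{\psi(\Xi_S,p_k)\Var_Sf}\leq C_{n,H}\sum_{\{i,j\}\subset S\cup\{k\}}\cD_{ij}(f).
\end{equation}
A given pair occurs for $(n+1)\binom{N-2}{n-1}\leq\frac{n(n+1)}{N}\binom Nn$ choices of $S$ and $k$. Summing, we arrive at
\begin{equation}\label{helper}
\cB_n(f)\leq C_{n,H}\frac{\gamma^2}{\sqrt\tau}\,\cD(f).
\end{equation}

If the $a_S$ were bounded below, (\ref{block}) and (\ref{helper}) would finish the proof. The obstruction is the set of bunched states, which we treat with a Lyapunov function (see \cite{Bakry} for the method). The form $\cB_2$ belongs to the generator
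\begin{equation}
\cA g=\frac{2}{N-1}\sum_{i<j}a_{ij}\big(\av{g}_{ij}-g\big).
\end{equation}
Fix $w$ with $|w|\leq3$, and define
\begin{equation}
y=\frac h2-w\cdot x,\qquad W=1+\frac1N\sum_i(y_i)_+^2.
\end{equation}
The quantity $y$ is conserved in collisions, with $\sum y_i=N/2$ and $|y|\leq4(1+h)$. It is negative for a moving particle with $\xi=w$. In a bunched state it must therefore be carried by a few particles outside the bunch, and these collide frequently.

We first need an inequality of Povzner type. When the pair $i,j$ is resampled, the new values are $(Y\pm R\zeta)/2$, where $Y=y_i+y_j$, $R\geq0$, and $\zeta$ is the cosine of the angle between $\omega$ and a fixed axis. By (\ref{split}), the law of $\omega$ under $\av{\cdot}_{ij}$ has density at most $3/2$ relative to the uniform law. Hence $\av{\zeta^2}_{ij}\leq1/2$. We claim that
\begin{equation}\label{range}
R\leq|Y|+G,\qquad G=C\sqrt{(1+h_i)(1+h_j)}.
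\end{equation}
Write $y=b\cdot p-m/(2\theta)$, with the four-vector $b=(\frac12,\sqrt\tau w)/\theta$. If $\tau|w|^2\leq1/4$, then $b\cdot p\geq m\sqrt{b\cdot b}$. This gives $y\geq-2\tau|w|^2m/\theta\geq-18$ on the whole shell, and so $R\leq Y+36$. Otherwise $\tau>1/36$ and $m/\theta\leq35$. In the rest frame of the pair $R=2\kappa|\mathbf b|$, so
\begin{equation}
R^2\leq\big(b\cdot(p_i+p_j)\big)^2-s\,b\cdot b\leq(|Y|+35)^2+36(h_i+35)(h_j+35),
\end{equation}
where we used $s\leq4p_i^0p_j^0$ and $-b\cdot b\leq9/\theta^2$. This proves (\ref{range}).

If $Y\geq0$, the mean of the sum of the new squares is at most $\frac12Y^2+\frac14R^2\leq\frac{13}{16}Y^2+\frac54G^2$. If $Y<0$, at most one new value is positive, and it is at most $G/2$. In either case
\begin{equation}\label{povzner}
\av{(y_i)_+^2+(y_j)_+^2}_{ij}\leq\frac{13}{16}\big((y_i)_+^2+(y_j)_+^2\big)+C(1+h_i)(1+h_j).
\end{equation}

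Now suppose that $\Psi(w)\leq2\delta$, where $\delta\leq2^{-11}$. At most $N/4$ cool particles have $|\xi-w|>1/16$, so at least $N/4$ have $|\xi-w|\leq1/16$. For large $N$, any pair with $|\Xi_{ij}-w|\geq1/8$ therefore has $a_{ij}\geq2^{-11}$.

Let us check that this applies whenever $j$ is cool and $y_i\geq y_0$, for a large absolute $y_0$. Then $h_i$ is large and $Y>0$. We have $|x_i|^2\geq2h_i$, $|x_j|\leq2$ and $\varepsilon_i+\varepsilon_j\leq(1+2/h_i)|x_i|^2/h_i$, so that
\begin{equation}
\Xi_{ij}\cdot(x_i+x_j)=\frac{|x_i+x_j|^2}{\varepsilon_i+\varepsilon_j}\geq h_i\frac{(1-\sqrt{2/h_i})^2}{1+2/h_i}\geq\frac34(h_i+h_j).
\end{equation}
Together with $Y>0$, this gives $(\Xi_{ij}-w)\cdot(x_i+x_j)\geq\frac14(h_i+h_j)$. Since $|x_i+x_j|\leq2(h_i+h_j)$, we indeed have $|\Xi_{ij}-w|\geq1/8$.

Each particle with $y_i\geq y_0$ thus has at least $N/2$ partners with $a_{ij}\geq2^{-11}$. Summing (\ref{povzner}) and using $\sum(1+h_i)=2N$, we obtain
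\begin{equation}\label{drift}
\cA W\leq C-\frac cN\sum_{y_i\geq y_0}y_i^2\leq c_1(W_0-2W)\qquad\text{when }\Psi(w)\leq2\delta,
\end{equation}
with absolute constants $c_1>0$ and $W_0\geq1$ which do not depend on $H$ or $\delta$.

We now choose $H$ and $\delta$ so that $\Psi(w)\leq2\delta$ forces $W\geq W_0$. Suppose that $W<W_0$. The particles with $y>1/4$ carry at least $N/4$ of $\sum y_i$, so by Cauchy--Schwarz they number at least $N/(16W_0)$. Take $H=32W_0$. At most $N/H$ particles have $h>H$, which leaves at least $N/H$ with $y>1/4$ and $h\leq H$. Since $\xi\cdot x=|x|^2/\varepsilon\geq h$, each of these obeys
\begin{equation}
\tfrac14<y\leq(\xi-w)\cdot x\leq(1+H)|\xi-w|.
\end{equation}
Hence $\Psi(w)\geq1/(16H(1+H)^2)$. We fix $\delta\leq2^{-11}$ with $2\delta$ below this number. Both $H$ and $\delta$ are now absolute, and (\ref{drift}) gives $\cA W\leq-c_1W$ wherever $\Psi(w)\leq2\delta$.

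For any $g$, and primes denoting a second state, $(g^2/W-g'^2/W')(W-W')\leq(g-g')^2$. Reversibility of $\cA$ then gives $-\av{g^2\cA W/W}\leq\cB_2(g)$, and so
\begin{equation}\label{hardy}
c_1\av{g^2}\leq\cB_2(g)\qquad\text{if $g$ vanishes outside }\{\Psi(w)\leq2\delta\}.
\end{equation}

It remains to join the bunched states to the rest. Let $0\leq\chi\leq1$ be a function which changes by at most $C_n/N$ when $n$ momenta are changed. Then $\Var_S(\chi f)\leq2\Var_Sf+C_nN^{-2}\av{f^2}_S$, and therefore
\begin{equation}\label{cutoff}
\cB_n(\chi f)\leq2\cB_n(f)+\frac{C_n}{N}\av{f^2}.
\end{equation}
First take for $\chi$ a piecewise linear function of $\Psi(w)$, equal to $1$ below $\delta$ and to $0$ above $2\delta$. Equations (\ref{hardy}) and (\ref{cutoff}) bound $\av{f^2\mathbf 1_{\{\Psi(w)\leq\delta\}}}$. Sum this over a fixed finite $\delta/8$-net of the ball $|w|\leq3$. With $\Psi_*$ the minimum of $\Psi$ over the net, we get
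\begin{equation}\label{bad}
\av{f^2\mathbf 1_{\{\Psi_*\leq\delta\}}}\leq C\cB_2(f)+\frac CN\av{f^2}.
\end{equation}

Next take for $\chi$ a piecewise linear function of $\Psi_*$, equal to $0$ below $\delta/2$ and to $1$ above $\delta$. In a state with $\chi\neq0$ we have $\Psi(w)\geq\delta/4$ for all $w\in\mathbb R^3$. For large $N$ this gives $a_S\geq\delta/8$ for every block of size $n_0$. As $a_S$ does not change when $S$ is resampled, the same bound holds wherever $\Var_S(\chi f)\neq0$. By (\ref{block}) and (\ref{cutoff}),
\begin{equation}\label{good}
\Var(\chi f)\leq\frac8\delta\cB_{n_0}(\chi f)\leq C\cB_{n_0}(f)+\frac CN\av{f^2}.
\end{equation}
Finally let $\av f=0$, so that $\av{\chi f}^2=\av{(1-\chi)f}^2\leq\av{f^2\mathbf 1_{\{\Psi_*\leq\delta\}}}$. Combining (\ref{bad}), (\ref{good}) and (\ref{helper}),
\begin{equation}
\av{f^2}\leq\Var(\chi f)+2\av{f^2\mathbf 1_{\{\Psi_*\leq\delta\}}}\leq C\frac{\gamma^2}{\sqrt\tau}\cD(f)+\frac CN\av{f^2}.
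\end{equation}
For large $N$ the last term can be absorbed on the left, and the lower bound in (\ref{main}) is proved.

For the upper bound, note that $\pi^{(1)}$ has no atoms, and let $f$ be the indicator of an event of probability $1/2$ depending only on $p_1$. This gives $\Delta\leq2\av{r_{12}}$. By (\ref{moller}), $F(p,q)\leq|\mathbf p|q^0+p^0|\mathbf q|$. Also $|\mathbf p|\leq\sqrt\tau(\theta+m)(1+h)$, where the right side is affine in $p$. Under $\mu$, the means of $h$, $p^0$ and $E$ are $1$, $\theta+m$ and $\gamma(\theta+m)$. For large $N$, (\ref{compare}) and (\ref{affine}) then give
\begin{equation}
\av{r_{12}}\leq C\av{|\mathbf p|/E}_\mu\av{p^0/E}_\mu\leq C\frac{\sqrt\tau}{\gamma^2}.
\end{equation}

For bounded $N$, put $\epsilon=1/(2N^3)$. If $E_k<\epsilon E(P)$, then $E_k<N\epsilon(E_j+E_k)$ for the most energetic particle $j$. By (\ref{ball}) and the invariance of $\sigma$ under collisions, this has $\sigma$-probability at most $N\epsilon$ for each $j$ and $k$. With $\sigma$-probability at least $1/2$, then, all $E_k\geq\epsilon E(P)$. Using (\ref{Phi}) and (\ref{Phisize}),
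\begin{equation}
\av{r_{12}}=\frac{\int F_{12}\prod_{k\geq3}E_k\,d\sigma}{\int\prod_kE_k\,d\sigma}\leq C_N\frac{\Phi}{E(P)^2}\leq C_N\frac{\sqrt\tau}{\gamma^2}.
\end{equation}
This completes the proof of (\ref{main}), and with it that of (\ref{total}).

\section{Conclusion}
We have obtained the relativistic Boltzmann distribution and its four-temperature as the outcome of collisions in a finite gas. The relaxation rate is $\sqrt\tau/\gamma^2$ up to absolute constants, for any number of particles, and the error left in the law of $k$ particles is at most $Ck/N$. The factor $\sqrt\tau$ is of the order of the thermal speed, in agreement with the Newtonian theorem of \cite{CCL20}, and it equals $1$ for the massless gas. One factor of $\gamma^{-1}$ is time dilation, and the other appears because the density is held fixed in the frame of the container.

The constants have not been evaluated. The model is stochastic and spatially homogeneous, and we make no claim about deterministic dynamics. As with any spectral gap, the estimate (\ref{total}) is strongest near equilibrium. For macroscopically perturbed initial data $\Var f_0$ is typically exponential in $N$, and the time which (\ref{total}) guarantees is then proportional to $N$. Whether this can be reduced to $\log N$ for the relativistic gas is left open here, as are mixtures of different masses and cross sections which decay at high energy.

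\end{document}
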